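\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\V}{\mathbb V}
\newcommand{\cO}{\mathcal O}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fu}{\mathfrak u}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\U}{\mathrm U}
\newcommand{\x}{\mathsf x}
\newcommand{\y}{\mathsf y}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\tr}{tr}

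\begin{document}

\title[Jantzen filtration and rigidity]
{Jantzen filtration and rigidity for parabolic subalgebras of $\gl_{m|n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Jantzen filtration of a Kac module over $\gl_{m|n}$ is known to be its
unique Loewy filtration. We extend this from Levi subalgebras with two blocks
to those with three blocks, and to those whose interior blocks are one
dimensional and of equal parity, for an arbitrary Borel subalgebra. The layers
are given by inverse Kazhdan--Lusztig polynomials, and a closed formula for the
length is obtained in the case of three blocks. For the distinguished Borel
subalgebra, we classify the parabolic subalgebras with even Levi subalgebra
whose integral generalised Verma modules all have a unique Loewy filtration.
This includes the corresponding classification for the Lie algebra $\gl_m$.
\end{abstract}
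\maketitle
\tableofcontents

\section{Introduction}

A Verma module over a semi-simple Lie algebra is rigid, that is, it has only
one Loewy filtration \cite{I, BGS}. By the work of Beilinson and Bernstein
\cite{BB}, this is the Jantzen filtration. For generalised Verma modules the
Jantzen filtration still equals the radical filtration \cite{Sh, X}, but
rigidity is more delicate. It holds in the Hermitian symmetric cases
\cite{CIS}. The general criterion \cite[Proposition 2.4.1]{BGS} requires a
simple socle, which a generalised Verma module need not have.

Su and Zhang \cite{SZ1} took up these questions for Lie superalgebras. They
proved that the Jantzen filtration of a Kac module over a type I Lie
superalgebra is the unique Loewy filtration, that its layers are described by
inverse Kazhdan--Lusztig polynomials, and that its length is the degree of
atypicality. For $\gl_{m|n}$ the rigidity came from \cite{BS}. The
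distinguished maximal parabolic subalgebras of the exceptional Lie
superalgebras and of $\mathfrak{osp}_{k|2}$ were treated in \cite{SZ2}. Later
Brundan, Losev and Webster \cite{BLW} showed that the parabolic categories
$\cO$ of $\gl_{m|n}$ are standard Koszul, which determines the radical layers
of generalised Verma modules. Chen and Mazorchuk \cite{CM} showed that a Kac
module induced from any simple module has a simple socle. Neither result
decides rigidity when the socle is not simple.

In this paper we determine how far the theorem of Su and Zhang for $\gl_{m|n}$
extends to non-maximal parabolic subalgebras. Call a sequence of Levi blocks
\emph{admissible} if it has at most three members, or if all blocks other than
the first and the last are one dimensional and of the same parity. We prove
that for an admissible sequence the Jantzen filtration of every integral
generalised Verma module is the unique Loewy filtration, with layers given by
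inverse Kazhdan--Lusztig polynomials (Theorem \ref{main-1}). For three blocks
we also find its length. The Kac modules are the case of two blocks.

We then settle the rigidity problem for all parabolic subalgebras which contain
the distinguished Borel subalgebra and have an even Levi subalgebra. All
integral generalised Verma modules are rigid if and only if the even blocks and
the odd blocks each form an admissible sequence (Theorem \ref{main-2}). To our
knowledge this is new also for $n=0$. The smallest failure occurs for the
blocks $(1,2,1,1)$ of $\gl_5$, where the modules are cokernels of inclusions of
Verma modules; the socles of such cokernels were studied in \cite{KMM}.

Two questions are left open. When both $\gl_m$ and $\gl_n$ are split into
several blocks, Theorem \ref{main-2} decides rigidity, but we do not identify
the radical filtration with the Jantzen filtration. For the other Borel
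subalgebras, we do not classify the non-admissible cases.

Our method is to follow the degrees of the socle through local moves on highest
weights. It rests on the $\mathfrak{sl}_2$-categorification theory of Chuang
and Rouquier \cite{CR}. For three blocks the moves resemble the growth rules of
Khovanov and Kuperberg \cite{KK}. We also borrow an $R$-matrix argument from
\cite{KKKO}, and the truncation technique of super duality from \cite{CL, CLW}.

Section \ref{sec-def} contains the definitions and the main theorems. In
Section \ref{sec-proof} we deduce the theorems from two results on the general
linear algebra, which are proved in Section \ref{sec-socle}.

\section{Jantzen filtration for parabolic subalgebras}\label{sec-def}

\subsection{Generalised Jantzen filtration}
Write $\C^{m|n}=U_1\oplus\dots\oplus U_\ell$, where each \emph{block} $U_r$ is
purely even or purely odd, of dimension $n_r\ge1$. Let $\fg=\gl_{m|n}$, and let
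$\fp=\fl\oplus\fu$ be the stabiliser of the flag
$U_1\subset U_1\oplus U_2\subset\cdots$, with $\fl=\bigoplus_r\gl(U_r)$. It
contains the distinguished Borel subalgebra when the even blocks precede the
odd ones.

Choose a basis compatible with the order of the blocks. Let $\epsilon_i$ be the
weights of the basis vectors, with the form induced by the supertrace. Fix
$\rho\in\bigoplus_i\Z\epsilon_i$ such that $2(\rho,\alpha)=(\alpha,\alpha)$ for
all simple roots $\alpha$. Let $P^+$ be the set of $\fl$-dominant weights in
$\bigoplus_i\Z\epsilon_i$. For $\lambda\in P^+$, let $L^0(\lambda)$ be the
simple $\fl$-module of highest weight $\lambda$, let
$K(\lambda)=\U(\fg)\otimes_{\U(\fp)}L^0(\lambda)$, and let $L(\lambda)$ be the
simple quotient of $K(\lambda)$.

Put $T=\C[[t]]$ and $\delta=-\sum_r r\str_{U_r}$. Let $L^0_T(\lambda)$ be
$L^0(\lambda)\otimes T$ twisted by the character $t\delta$, and let
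$K_T(\lambda)$ be the induced module. The vectors whose contravariant pairing
with $K_T(\lambda)$ lies in $t^iT$ form the submodule
\begin{equation}\label{jantzen}
K_T^i(\lambda)=\{w\in K_T(\lambda)\mid
\mathrm{pr}(\U(\fu)w)\subset t^iL^0_T(\lambda)\},
\end{equation}
where $\mathrm{pr}$ is the $\fl$-equivariant projection onto $L^0_T(\lambda)$.
The images $K^i(\lambda)$ in $K(\lambda)$ form the \emph{Jantzen filtration}.
For $\ell=2$ this is the filtration of \cite{SZ1}. The \emph{length} of a
filtration is the index of its last nonzero term. A Loewy filtration is one of
least length among those with semi-simple layers.

Following \cite{SZ1}, set
\begin{align*}
J_{\lambda\mu}(q)&=\sum_i q^i[K^i(\lambda)/K^{i+1}(\lambda):L(\mu)],\\
p_{\lambda\mu}(q)&=\sum_i(-q)^i[H^i(\fu,L(\lambda)):L^0(\mu)].
\end{align*}
The inverse Kazhdan--Lusztig polynomials $a_{\lambda\mu}(q)$ are the entries of
the inverse of the matrix $(p_{\lambda\mu}(q))$.

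\subsection{Words}
A \emph{word} is a finite sequence of subsets of $\{1,\dots,\ell\}$, called
\emph{columns}, indexed by an interval of integers. Its $r$-th \emph{row} is
the set of positions of the columns which contain $r$.

For $\lambda\in P^+$, let $A_r$ be the set of the integers
$(\lambda+\rho,\epsilon_i)$ with $i$ in the $r$-th block. Take the $r$-th row
to be $A_r$ if $U_r$ is even, and $\Z\setminus A_r$ if $U_r$ is odd. This
defines columns indexed by $\Z$, almost all equal to
$\tau=\{r\mid U_r\text{ odd}\}$. A \emph{window} for $\lambda$ is a finite
interval outside which all columns equal $\tau$, for the highest weight of
every composition factor of $K(\lambda)$. Every sufficiently large interval is
a window, as $K(\lambda)$ has finite length. We denote by $x(\lambda)$ the word
of $\lambda$ in such an interval.

When $\ell\le3$, we add empty rows to make $\ell=3$, and write
\[
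\begin{array}{lll}
\x_+=\{1\},&\x_0=\{2\},&\x_-=\{3\},\\
\y_+=\{1,2\},&\y_0=\{1,3\},&\y_-=\{2,3\}.
\end{array}
\]
Define additive functions $c_1,\dots,c_5$ on words in these letters by
\begin{equation}\label{costs}
\begin{array}{c|cccccc}
&\x_+&\x_0&\x_-&\y_+&\y_0&\y_-\\ \hline
c_1&0&1&2&0&1&2\\
c_2&1&0&2&0&2&1\\
c_3&1&1&1&1&1&1\\
c_4&2&0&1&1&2&0\\
c_5&2&1&0&2&1&0
\end{array}
\end{equation}
Given a word $x$, delete its empty and full columns. Let $f_\x(x)$ be the
minimum of $c_1(w_1)+\dots+c_5(w_5)$ over all factorisations $w_1\cdots w_5$ of
what remains, empty factors being allowed. Define $f_\y$ in the same way with
$\x$ and $\y$ interchanged in \eqref{costs}, and put $f=\min(f_\x,f_\y)$.

\subsection{Main results}
\begin{definition}
A sequence of blocks $U_1,\dots,U_\ell$ is \emph{admissible} if $\ell\le3$, or
if $U_2,\dots,U_{\ell-1}$ are one dimensional and of the same parity.
\end{definition}

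\begin{theorem}\label{main-1}
Assume that $U_1,\dots,U_\ell$ is admissible, and let $\lambda\in P^+$.
\begin{enumerate}
\item The Jantzen filtration of $K(\lambda)$ is its unique Loewy filtration.
\item $J_{\lambda\mu}(q)=a_{\lambda\mu}(q)$ for all $\mu\in P^+$.
\item If $\ell\le3$, the Jantzen filtration has length $f(x(\lambda))$.
\end{enumerate}
\end{theorem}

\begin{example}
For a Kac module, $x(\lambda)$ is a word in $\x_0,\x_+,\y_+$ with long strings
of $\x_0$ at both ends. The minimum is attained by using $c_2$ throughout. It
is the number of letters $\x_+$, which is the degree of atypicality, in
agreement with \cite{SZ1}.

For $\gl_{2|1}$ with blocks of parities even, odd, even, and $\lambda=-\rho$,
the word is $\x_0\cdots\x_0\y_0\x_0\cdots\x_0$, and the length is $1$. Both
simple roots give singular vectors, so the socle is not simple.
\end{example}

If the even blocks precede the odd ones, then $K(\lambda)$ is the Kac module
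induced from a generalised Verma module $V_0(\lambda)\otimes V_1(\lambda)$ over
$\gl_m\oplus\gl_n$. Let $r(\lambda)$ be the number of odd positive roots
$\gamma$ with $(\lambda+\rho,\gamma)=0$.

\begin{theorem}\label{main-2}
Assume that $\fp$ contains the distinguished Borel subalgebra.
\begin{enumerate}
\item $K(\lambda)$ is rigid if and only if $V_0(\lambda)$ and $V_1(\lambda)$
are rigid. The length of its radical filtration is $r(\lambda)$ plus the sum of
the lengths of theirs.
\item $K(\lambda)$ is rigid for all $\lambda\in P^+$ if and only if the
sequence of even blocks and the sequence of odd blocks are both admissible.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Assume in addition that $\gl_n\subset\fl$. Then
$J_{\lambda\mu}=a_{\lambda\mu}$ for all $\lambda,\mu\in P^+$. The Jantzen
filtration is the unique Loewy filtration of $K(\lambda)$ for all
$\lambda\in P^+$ if and only if the even blocks are at most three in number or
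have dimensions $(a,1,\dots,1,b)$.
\end{corollary}

\section{Proofs of the main theorems}\label{sec-proof}

\subsection{Passage to the general linear algebra}
A word $x$ with $N$ entries in total determines a generalised Verma module
$\Delta(x)$ over $\gl_N$, with simple head $L(x)$. The $r$-th block of its
$\rho$-shifted highest weight lists the $r$-th row of $x$ in decreasing order.
Empty rows are allowed.

We use the Koszul grading of parabolic category $\cO$ \cite{BGS, BLW}, with the
head of $\Delta(x)$ in degree $0$. The homogeneous components of $\Delta(x)$
are its radical layers. Let $\Sigma(x)$ be the multiset of degrees of the
simple summands of $\soc\Delta(x)$. Then $\max\Sigma(x)$ is the top degree of
$\Delta(x)$. We call $x$ \emph{pure} of degree $d$ if all members of
$\Sigma(x)$ equal $d$.

\begin{lemma}\label{pure}
$\Delta(x)$ is rigid if and only if $x$ is pure.
\end{lemma}
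\begin{proof}
If $\Delta(x)$ is rigid, its socle is its last radical layer. Conversely, let
$x$ be pure of degree $d$, and let $A$ be the Koszul algebra of the block. No
nonzero homogeneous vector $w$ of degree $i<d$ is killed by $A_1$. Hence
$A_{d-i}w\ne0$, and the socle filtration is the grading filtration.
\end{proof}

We shall use the following consequence of \cite{BLW, LW}.

\begin{proposition}\label{lattice}
There is an isomorphism between the submodule lattices of $K(\lambda)$ and
$\Delta(x(\lambda))$ which matches composition factors with the same word. The
multiplicity of $L(\mu)$ in the $i$-th radical layer of $K(\lambda)$ is the
coefficient of $q^i$ in $a_{\lambda\mu}(q)$.
\end{proposition}
\begin{proof}
By \cite[Sections 2 and 3]{BLW}, the weights whose columns equal $\tau$ outside
a finite interval define a highest weight subquotient of parabolic category
$\cO$. It is equivalent to the corresponding sum of blocks for $\gl_N$, and the
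equivalence preserves the words labelling standard and simple objects. For a
window, the quotient functor kills no composition factor of $K(\lambda)$, so it
preserves the submodule lattice. The last assertion follows from standard
Koszulity \cite[Section 5]{BLW}.
\end{proof}

The next two results are proved in Section \ref{sec-socle}. Call a pair of
adjacent columns $(P,Q)$ \emph{sortable} if every element of $Q\setminus P$ is
smaller than every element of $P\setminus Q$. To \emph{sort} the pair is to
replace it by $P\cap Q$ and $P\cup Q$, in either order. In particular, nested
columns are sortable, and sorting may interchange them.

\begin{lemma}\label{sort}
If $\bar x$ is obtained from $x$ by sorting $(P,Q)$, then
\[
\Sigma(x)=\Sigma(\bar x)+|P\setminus Q|\,|Q\setminus P|,
\]
where the number is added to each member of the multiset.
\end{lemma}

\begin{theorem}\label{Lie}
Let $n_1,\dots,n_\ell\ge1$. All words with rows of these sizes are pure if and
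only if $\ell\le3$ or $n_2=\dots=n_{\ell-1}=1$. If $\ell\le3$, every word $x$
is pure of degree $f(x)$.
\end{theorem}

\subsection{Proof of Theorem \ref{main-1}}
\begin{proposition}\label{J=rad}
If $U_2,\dots,U_{\ell-1}$ have the same parity, then
$K^i(\lambda)=\rad^iK(\lambda)$ for all $i$ and all $\lambda\in P^+$.
\end{proposition}
\begin{proof}
For generalised Verma modules over a Lie algebra, deformed along the sum of the
fundamental weights not belonging to the Levi subalgebra, the Jantzen and
radical filtrations agree at every infinitesimal character
\cite[Section 5]{X}; see also \cite{BB, Sh}. This applies to
$\Delta(x(\lambda))$ and our $\delta$. We first show that $K(\lambda)$ and
$\Delta(x(\lambda))$ have the same Jantzen multiplicities. After reversing all
parities if necessary, the interior blocks are even.

Suppose that $U_\ell$ is odd, of dimension $b$. Replace it by an arbitrary
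superspace $Y$, and fix $c\in\Z$. Let $\nu=(\nu',\sigma)$ consist of a dominant
integral weight for the first $\ell-1$ blocks and a partition. Let $K_T(Y;\nu)$
be induced from $L^0(\nu')\otimes S_\sigma(Y)\otimes T$ twisted by
$c\str_Y+t\delta$, where $S_\sigma$ is the Schur functor. Filter it by
\eqref{jantzen}, and let $L(Y;\nu)$ be the zeroth layer of its specialisation
$K(Y;\nu)$. Apart from the twist, $K(Y;\nu)$ is a polynomial $\gl(Y)$-module,
hence a direct sum of simple modules $S_\pi(Y)$ \cite{BR}. So all its
composition factors are of the form $L(Y;\eta)$.

Let $Y=Y'\oplus Y''$. Denote by $\tr$ the exact functor which takes the sum of
the weight spaces whose $Y''$-coordinates vanish once the twist is removed.
Then $\tr K_T(Y;\nu)=K_T(Y';\nu)$. The $Y''$-coordinates of the roots of $\fu$
are non-positive. Thus any monomial in $\U(\fu)$ involving $Y''$ kills
$\tr K_T(Y;\nu)$, and \eqref{jantzen} gives
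\[
\tr K^i_T(Y;\nu)=K_T^i(Y';\nu),\qquad \tr L(Y;\nu)=L(Y';\nu).
\]
Take $Y=\C^{a|b}$, first with $Y'=\C^{0|b}$ and then with $Y'=\C^{a|0}$. We
find that the Jantzen multiplicities for these two spaces agree whenever the
partitions involved have at most $a$ rows and at most $b$ columns. For such a
partition $\sigma$, with transpose $\sigma'$,
\[
\{\sigma_i-i+1\mid 1\le i\le a\}\sqcup\{j-\sigma'_j\mid 1\le j\le b\}
=[1-a,b].
\]
Up to a common translation, which is $c$ plus a constant, the two sets on the
left are the sets $A_\ell$ for $\C^{a|0}$ and for $\C^{0|b}$. Choose $a$ and
$c$ so that the translated interval is the given window. Then the last block
has been made even without changing the words in the window or their Jantzen
multiplicities. An odd first block is treated in the same way, with $Y^*$ in
place of $Y$. This proves our claim.

By Proposition \ref{lattice}, the $i$-th Jantzen layer and the $i$-th radical
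layer of $K(\lambda)$ now have the same composition factors. By
Kazhdan--Lusztig parity, the simple modules of a block for $\gl_N$ fall into
two classes, with no extensions within a class. The factors of a radical layer
of $\Delta(x(\lambda))$ all lie in one class. Applying Proposition
\ref{lattice} again, we see that the Jantzen layers of $K(\lambda)$ are
semi-simple. Hence $\rad^iK(\lambda)\subset K^i(\lambda)$, and the two modules
have the same length.
\end{proof}

For an admissible sequence, $K(\lambda)$ is rigid by Theorem \ref{Lie}, Lemma
\ref{pure} and Proposition \ref{lattice}. Its Jantzen filtration is the radical
filtration by Proposition \ref{J=rad}. The layers and the length are given by
Proposition \ref{lattice} and Theorem \ref{Lie}. This proves Theorem
\ref{main-1}.

\subsection{Proof of Theorem \ref{main-2}}
Write the columns of $x(\lambda)$ which differ from $\tau$, from left to right,
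as $Q_i=(\tau\setminus B_i)\cup C_i$, with $B_i\subset\tau$ and
$C_i\cap\tau=\emptyset$. Then $r(\lambda)=\sum_i|B_i||C_i|$. Up to empty
columns, the word of $V_0(\lambda)$ is the sequence of the $C_i$, and that of
$V_1(\lambda)$ is the reversed sequence of the $B_i$.

Since the even blocks come first, $(\tau,Q_i)$ is sortable. Sorting it produces
$\tau\setminus B_i$ and $\tau\cup C_i$, both of which are nested with $\tau$.
So for $i=1,2,\dots$ in turn, we may bring a column $\tau$ from the far left to
the position just before $Q_i$, and sort. In a large enough window, the result
is $x(\lambda')$ for some $\lambda'$ with $r(\lambda')=0$. By Lemma \ref{sort},
\[
\Sigma(x(\lambda))=\Sigma(x(\lambda'))+r(\lambda).
\]
The words of $V_j(\lambda)$ and $V_j(\lambda')$ differ only in the positions of
empty columns. By the same lemma they have the same multiset $\Sigma_j$ of
socle degrees.

As $\lambda'$ is typical, every composition factor of
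$V'=V_0(\lambda')\otimes V_1(\lambda')$ induces a simple Kac module \cite{CM}.
Comparing lengths shows that each submodule $M\subset K(\lambda')$ is induced
from $M\cap V'$. So $K(\lambda')$ and $V'$ have the same submodule lattice, and
\[
\Sigma(x(\lambda))=\{r(\lambda)+d_0+d_1\mid d_0\in\Sigma_0,\ d_1\in\Sigma_1\}.
\]
Part (1) follows from Lemma \ref{pure}, and part (2) then follows from Theorem
\ref{Lie}. Corollary \ref{cor} follows on adding Propositions \ref{lattice} and
\ref{J=rad}.

\section{Socles of generalised Verma modules over $\gl_N$}\label{sec-socle}

\subsection{Translation functors}
For words with the same row and column sizes, write $z\preccurlyeq x$ if, for
all $p$ and $r$, the first $p$ columns of $z$ contain at least as many entries
$\le r$ as those of $x$. This holds whenever $L(z)$ occurs in $\Delta(x)$. In
particular $\Delta(x)$ is simple if $x$ is minimal.

Fix two adjacent positions, with columns $(P,Q)$ in $x$. We have biadjoint
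translation functors $E$ and $F$, which form a graded categorical
$\mathfrak{sl}_2$-action \cite{CR, BLW}. We normalise them to commute with the
graded duality, and denote by $v$ the upward shift of degrees. The modules
$E\Delta(x)$ and $F\Delta(x)$ have $\Delta$-flags, with the following factors.
\begin{itemize}
\item For $E$, move one $r\in P\setminus Q$ to the right. The shift is
$\#\{s\in Q\setminus P\mid s<r\}-\#\{s\in P\setminus Q\mid s<r\}$.
\item For $F$, move one $r\in Q\setminus P$ to the left. The shift is
$\#\{s\in P\setminus Q\mid s>r\}-\#\{s\in Q\setminus P\mid s>r\}$.
\end{itemize}
Let $a=|P\setminus Q|$ and $b=|Q\setminus P|$, and let $d$ be the number of
pairs $(r,s)\in(P\setminus Q)\times(Q\setminus P)$ with $r>s$. Omitting the
unchanged columns, we obtain for the divided powers
\begin{equation}\label{merge}
\begin{aligned}
E^{(a)}\Delta(P,Q)&=v^d\Delta(P\cap Q,P\cup Q),\\
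F^{(b)}\Delta(P,Q)&=v^d\Delta(P\cup Q,P\cap Q).
\end{aligned}
\end{equation}

For a simple module $L$ in the block of $x$, let $\varepsilon(L)$ and
$\varphi(L)$ be the largest exponents of $E$ and of $F$ which do not kill $L$.
Then $\varepsilon(L)-\varphi(L)=|P|-|Q|$. We need the following facts from
\cite[Section 5, especially Proposition 5.20]{CR}, and their analogues for $F$.
Let $1\le i\le e=\varepsilon(L)$.
\begin{enumerate}
\item[(T1)] The head and the socle of $E^{(i)}L$ are isomorphic to one simple
module $L'$, which determines $L$. We have $\varepsilon(L')=e-i$ and
$[E^{(i)}L:L']=\binom ei$. All other composition factors have smaller
$\varepsilon$.
\item[(T2)] The local algebra $\End(E^{(i)}L)$ has dimension $\binom ei$, and
its elements come from endomorphisms of the functor $E^{(i)}$. For $i=1$ it is
generated by the nilpotent part of the Casimir operator, and also by an
endomorphism of degree $2$.
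\end{enumerate}
In particular $E^{(e)}L$ is simple, and by self-duality it lies in the same
degree as $L$. So each functor in \eqref{merge} sends a composition factor of
$\Delta(P,Q)$ either to zero or to a simple module of the same degree.

\subsection{Technical lemmas}
\begin{proof}[Proof of Lemma \ref{sort}]
We treat $\bar x=(P\cap Q,P\cup Q)$, the other order being symmetric. We may
assume $a>0$. Put $G=E^{(a)}$ and $G'=F^{(a)}$, so that
$G\Delta(x)=v^{ab}\Delta(\bar x)$. Since $(P,Q)$ is sortable, $x$ is the
largest label in the flag of $G'\Delta(\bar x)$. So $\Delta(x)$ embeds in
$G'\Delta(\bar x)$, and by adjunction $G$ kills no simple submodule of
$\Delta(x)$. Thus $G$ embeds $\soc\Delta(x)$ in $\soc G\Delta(x)$, preserving
simplicity and degrees.

It remains to show that every simple $D\subset G\Delta(x)$ is obtained in this
way. Let $\psi:G'D\to\Delta(x)$ be adjoint to the inclusion. Endomorphisms of
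the functor $G$ act by scalars on the highest weight module $G\Delta(x)$. By
(T2) and adjunction, $\psi\theta=0$ for all nilpotent $\theta\in\End(G'D)$. Let
$L$ be the head of $G'D$. Since $\dim\End(G'D)=[G'D:L]$, every map from the
projective cover of $L$ to $G'D$ is the projection followed by an endomorphism.
Hence $L$ occurs just once in the image of $\psi$.

Now $\varphi(D)=a+b$. By (T1), the other composition factors of $G'D$ have
$\varphi<b$, hence $\varepsilon<a$, and are killed by $G$. They cannot lie in
$\soc\Delta(x)$. So the image of $\psi$ is $L$, and $D=GL$.
\end{proof}

The next lemma deals with the smallest pairs which are neither sortable nor in
the opposite order. Let $i<j<k$. If $P\setminus Q=\{i,k\}$ and
$Q\setminus P=\{j\}$, define $x'$ by moving $k$ to the right. If
$P\setminus Q=\{j\}$ and $Q\setminus P=\{i,k\}$, define $x'$ by moving $i$ to
the left. In both cases define $y$ by replacing $(P,Q)$ with
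$(P\cup Q,P\cap Q)$.

\begin{lemma}\label{exchange}
Assume that $x'$ is pure of degree $d$.
\begin{enumerate}
\item If $\max\Sigma(y)<d$, then $x$ is pure of degree $d$.
\item If $\soc\Delta(x')$ is simple, then $x$ is pure. If moreover
$\max\Sigma(y)=d$, then $\soc\Delta(x)$ is simple, of degree $d+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
We treat the first case. The second is symmetric, since by Lemma \ref{sort} the
order of the two new columns of $y$ does not matter.

The word $x$ is the larger of the two labels in the flag of $F\Delta(x')$. So
$\Hom(\Delta(x),F\Delta(x'))$ is spanned by an embedding. The word $x'$ is the
smaller label in the flag of $E\Delta(x)$, and its shift is $0$. The adjoint of
the embedding is therefore a multiple of the quotient map
$E\Delta(x)\to\Delta(x')$, which has degree $0$. For a simple submodule
$L\subset\Delta(x)$ of degree $g$, it restricts to a nonzero map
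\[
\psi:EL\longrightarrow\Delta(x').
\]

As $F^2\Delta(x)=0$, we have $\varepsilon(L)\in\{1,2\}$. If $\varepsilon(L)=1$,
then $EL$ is simple of degree $g$, and is killed by $F^{(2)}$. If
$\varepsilon(L)=2$, we use (T1), (T2) and self-duality. The head and the socle
of $EL$ are copies of $L'$ in degrees $g-1$ and $g+1$, and $F^{(2)}L'\ne0$. The
other factors lie in degree $g$, and are killed by $F^{(2)}$.

Suppose that $F^{(2)}$ kills $\soc\Delta(x')$. The image of $\psi$ meets this
socle, so $g=d$. Since $F^{(2)}\Delta(x')=\Delta(y)$, this happens whenever
$\max\Sigma(y)<d$, which proves (1).

Suppose instead that $D=\soc\Delta(x')$ is simple and $F^{(2)}D\ne0$. Then
$\varepsilon(L)=2$ and $L'\cong D$, which determines $L$ up to isomorphism. The
Casimir operator acts on $\Delta(x')$ by a scalar. By (T2), every map
$EL\to\Delta(x')$ kills the socle of $EL$. A nonzero image contains $D$, so the
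map factors through the head. Hence $g=d+1$ and
$\dim\Hom(L,\Delta(x))\le\dim\Hom(EL,\Delta(x'))=1$.

Finally, a simple socle $D$ is the whole component of $\Delta(x')$ of degree
$d$. So $F^{(2)}D\ne0$ if $\max\Sigma(y)=d$. This proves (2).
\end{proof}

\begin{lemma}\label{commute}
Each of the following operations changes $\Sigma(x)$ only by adding a constant:
\begin{enumerate}
\item interchanging two consecutive rows which have at most one element each;
\item emptying a row $\{p\}$, provided that every row with more than one
element contains $p$.
\end{enumerate}
\end{lemma}
\begin{proof}
The projective-injective modules define a graded quotient functor $\V$ from
parabolic category $\cO$ to modules over a cyclotomic quiver Hecke algebra of
type $A$. It kills no simple submodule of $\Delta(x)$, so it preserves the
socle and its degrees. Up to a shift, and a convention on the order of the
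factors, $\V\Delta(x)$ is the convolution product $M_1\circ\dots\circ M_\ell$,
where $M_r$ is a simple module depending only on the $r$-th row. For these
facts see \cite[Section 5]{W} and \cite{LW, BLW}.

Consider two rows which are nested, or which have one element each. In at least
one order they define a simple generalised Verma module. So the corresponding
modules have a simple product, and hence commute up to a shift. This proves
(1). It also shows that each $M_r\circ M_r$ is simple.

For (2), let $M$ be the module of the row $\{p\}$, and $N$ the product of the
other factors. Since $M$ commutes with each of them, $\V\Delta(x)\cong M\circ N$
up to a shift, and the renormalised $R$-matrix $R:M\circ N\to N\circ M$ is an
isomorphism. We now argue as in \cite[Section 3]{KKKO}. The $R$-matrix of
$(M,M)$ is a scalar, so that of $(M,M\circ N)$ is a multiple of
$\mathrm{id}_M\circ R$. Hence every submodule $Z\subset M\circ N$ satisfies
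$M\circ R(Z)\subset Z\circ M$. By \cite[Lemma 3.1]{KKKO}, there is then a
submodule $N'\subset N$ with $R(Z)\subset N'\circ M$ and $M\circ N'\subset Z$.
Comparing dimensions gives $Z=M\circ N'$. Thus $\soc(M\circ N)=M\circ\soc N$.

For each self-dual simple factor $S$ of $N$, the map $R$ induces an isomorphism
$M\circ S\to S\circ M$ whose degree does not depend on $S$. The dual of
$M\circ S$ is $S\circ M$, up to a shift which depends only on the weights. So
the shift which makes $M\circ S$ self-dual does not depend on $S$. This proves
(2).
\end{proof}

We now prove Theorem \ref{Lie}. Define the \emph{height} of a column $P$ by
$h(P)=|P\cap\{1\}|-|P\cap\{\ell\}|$. Call a word \emph{reduced} if the heights
of its columns weakly decrease from left to right.

\subsection{Three rows}
Here the heights of $\x_i$ and $\y_i$ are given by their subscripts, read as
$1,0,-1$. By Lemma \ref{sort}, empty and full columns can be moved freely, and
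we ignore them. The other instances of the lemma are
\begin{equation}\label{moves}
\begin{array}{lll}
\x_i\x_j\to\y_{i+j},\quad \y_i\y_j\to\x_{i+j}&(i<j),&\text{with shift }1,\\
\x_-\y_+\to\emptyset,\quad \y_-\x_+\to\emptyset,&&\text{with shift }2,\\
\x_i\y_j\leftrightarrow\y_j\x_i&(i+j\ne0),&\text{with shift }0.
\end{array}
\end{equation}
Every pair with increasing heights admits one of these moves. So every word can
be brought to a reduced one.

\emph{Step 1: $f$ decreases by the shift under each move.} By symmetry it
suffices to treat $f_\x$. Each $c_k$ decreases by the shift, by inspection of
\eqref{costs}. It remains to check that nothing is gained by separating the two
letters $P,Q$ of a pair in \eqref{moves}. That is, for $k<k'$ we need some
$k''\in[k,k']$ with
\[
c_{k''}(P)+c_{k''}(Q)\le c_k(P)+c_{k'}(Q).
\]
The cost of a letter of height $1$ weakly increases with the index, and that of
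a letter of height $-1$ weakly decreases. So we can take $k''=k$ if $h(Q)=1$,
and $k''=k'$ if $h(P)=-1$. For $\y_+\x_0$ and $\x_+\y_0$, one of $k,k+1$ works.
For $\x_0\y_-$ and $\y_0\x_-$, one of $k',k'-1$ works.

It is therefore enough to treat reduced words $x=ucw$, where the letters of
$u$, $c$ and $w$ have heights $1$, $0$ and $-1$ respectively. Let $G_\x(c)$ be
the largest excess of letters $\x_0$ over letters $\y_0$ in a union of at most
two intervals of $c$. Define $G_\y$ symmetrically, and put $G=\max(G_\x,G_\y)$.
Then \eqref{costs} gives
\begin{equation}\label{core}
f(x)=f(c)=|c|-G(c).
\end{equation}
Call $c$ \emph{special} if, up to interchanging $\x$ and $\y$, it equals
$\x_0^{k_1}\y_0^{k_2}\x_0^{k_3}$ with $k_i\ge0$ and $k_2\ge k_1+k_3$. In that
case $f(c)=k_1+k_3$.

We prove by induction on $|c|$ that $x$ is pure of degree $f(c)$, and that
$\soc\Delta(x)$ is simple if $c$ is special. Let $c$ consist of $s$ maximal
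runs of equal letters, of lengths $k_1,\dots,k_s$. If $s\le1$, then $x$ is
minimal for $\preccurlyeq$, so $\Delta(x)$ is simple. Assume $s\ge2$.

\emph{Step 2: shortening the runs.} At a junction of two runs, form $x'$ and
$y$ as in Lemma \ref{exchange}. Thus $x'$ arises from $\x_0\y_0\to\y_+\x_-$ or
$\y_0\x_0\to\x_+\y_-$, and $y$ arises by deleting the two letters. In $x'$,
move the new letter of height $1$ to the left by \eqref{moves}. It passes the
rest of its own run, merges with one letter of the preceding run, passes the
rest of that run, and so on. Move the letter of height $-1$ to the right in the
same way. We reach a reduced word whose middle part $c^\downarrow$ is obtained
from $c$ by shortening every run by one. There were $s-2$ merges. By induction,
$x'$ is pure of degree
\[
d=f(c^\downarrow)+s-2.
\]

\emph{Step 3: $c$ is special.} Then $c^\downarrow$ and the middle part of $y$
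are special, and $d=f(y)=f(c)-1$. By induction $\soc\Delta(x')$ is simple and
$\max\Sigma(y)=d$. Lemma \ref{exchange}(2) gives the claim.

\emph{Step 4: $c$ is not special.} Then $s\ge4$, or $s=3$ and $k_2<k_1+k_3$.
Let $e$ be the smaller of $2$ and the number of $\x_0$-runs. The maximum
$G_\x(c)$ is attained on exactly $e$ disjoint strings of consecutive runs, each
beginning and ending with an $\x_0$-run. Indeed, intervals can be adjusted to
this form without loss. If $e=2$ and only one string is used, we can remove an
interior $\y_0$-run or add another $\x_0$-run. The same argument applies when
runs of length zero are allowed.

The excess of each such string drops by one when all runs are shortened. So
$G_\x(c^\downarrow)=G_\x(c)-e$, and similarly for $G_\y$. If $s\ge4$, this
gives $G(c^\downarrow)=G(c)-2$. If $s=3$, the same holds because
$k_1+k_3-2\ge k_2-1$. Hence $d=f(c)$ by \eqref{core}.

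Deleting one $\x_0$ and one $\y_0$ lowers $G$ by at most one. So by induction
$\max\Sigma(y)=f(y)\le f(c)-1<d$. Lemma \ref{exchange}(1) completes the
induction.

\subsection{Interior rows with one element}
Assume that each of the rows $2,\dots,\ell-1$ has at most one element. Call two
words \emph{equivalent} if their multisets $\Sigma$ differ by a constant. By
Lemma \ref{commute}(1), the interior indices may be renumbered at will. After a
suitable renumbering, any pair $(P,Q)$ with $1\notin P\setminus Q$ and
$\ell\notin Q\setminus P$ is sortable.

This includes all pairs with $h(P)<h(Q)$. Sort such a pair, putting the column
of greater height on the left. This lowers $\sum_p p\,h(P_p)$, where $P_p$ is
the column in position $p$. Hence every word is equivalent to a reduced one.

A nonempty column of height $0$ is \emph{of type $X$} if it contains both $1$
and $\ell$, and \emph{of type $Y$} if it contains neither. By Lemma
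\ref{commute}(2), we may delete the interior indices from the columns of type
$X$. So consider a reduced word $x$ in which all columns of type $X$ equal
$\{1,\ell\}$.

Suppose that one of the two types is absent. Renumber the interior indices so
that they increase from left to right. Then $x$ is minimal for $\preccurlyeq$.
Indeed, let $z\preccurlyeq x$. Working from the left, $z$ agrees with $x$ in
the columns of height $1$, as these contain the smallest available entries.
Working from the right, it agrees in the columns of height $-1$. The remaining
columns either use only $1$ and $\ell$, or list the remaining interior indices
in increasing order. So $z=x$, and $\Delta(x)$ is simple.

Suppose that both types occur. After moving empty columns, some column of type
$X$ is adjacent to one of type $Y$. We may assume that the latter is a
singleton $\{j\}$: otherwise insert an empty column and split it, by reading
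Lemma \ref{sort} backwards. Form $x'$ as in Lemma \ref{exchange}. The pair
becomes $(\{1\},\{j,\ell\})$ or $(\{1,j\},\{\ell\})$.

Now move the new column of height $1$ to the left by sorting. It absorbs each
column of type $Y$ which it meets, and each column of type $X$ remains of type
$X$. Move the column of height $-1$ to the right in the same way. We obtain a
reduced word with no column of type $Y$. By Lemma \ref{commute}(2) and the
previous case, it is equivalent to the word of a simple module. So
$\soc\Delta(x')$ is simple, and $x$ is pure by Lemma \ref{exchange}(2).

\subsection{Modules which are not rigid}
Let $\ell\ge4$, and let $n_b\ge2$ for some $1<b<\ell$. The diagram automorphism
of $\gl_N$ reverses the order of the blocks, so we may assume $b+2\le\ell$. Put
$a=b-1$, $c=b+1$ and $d=b+2$. Consider the words
\[
x=u\,\{b\}\,\{a,c,d\}\,\{b\}\,w,\qquad
z=u\,\{a\}\,\{b,c,d\}\,\{b\}\,w.
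\]
Here $u$ lists the remaining entries $\le a$, and $w$ the remaining entries
$\ge b$, as singleton columns in weakly increasing order. The word $z$ is
minimal, so $\Delta(z)=L(z)$.

Apply $E$ at the first two displayed columns. By \eqref{merge}, we have
$E\Delta(x)=vE\Delta(z)$, and this module is simple. It follows from (T1) that
$L(z)$ occurs in $\Delta(x)$ exactly once, in degree $1$.

We claim that this factor is a submodule. Let $x^\circ$ and $z^\circ$ be the
restrictions of $x$ and $z$ to the rows $a,b,c$. The argument just given shows
that $\Delta(z^\circ)$ is simple and occurs in $\Delta(x^\circ)$ in degree $1$.
The word $x^\circ$ is reduced, with middle part $\x_0\y_0\x_0^{n_b-1}$. By
\eqref{core}, the top degree of $\Delta(x^\circ)$ is $1$. Hence
$\Delta(z^\circ)\subset\Delta(x^\circ)$. Parabolic induction gives
$\Delta(z)\subset\Delta(x)$, so $1\in\Sigma(x)$.

On the other hand, apply $F$ at the last two displayed columns of $x$. The
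shift in \eqref{merge} is $2$, so $\Delta(x)$ has a composition factor of
degree $2$. Thus $\max\Sigma(x)\ge2$, and $x$ is not pure. This completes the
proof of Theorem \ref{Lie}.

\end{document}
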